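\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\ }
\makeatother

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{\bf Definition}

\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\vc}[1]{{\bar{#1}}}
\DeclareMathOperator{\KL}{KL}

\title{A diametric theorem for non-binary constant-weight anticodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

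\begin{document}
\maketitle

\begin{abstract}
The code--anticode bound for $q$-ary constant-weight codes leads to the
following problem: how many words of length $n$ and weight $w$ can be pairwise
at Hamming distance at most $D$? For every $q\ge3$ and all large $n$, we find
the exact answer when $w$ and $D$ are at least $\varepsilon n$ away from the
ends of their ranges, that is, for all but $o(n^2)$ pairs $(w,D)$. The maximum
is attained by the weight-$w$ words whose restriction to some set of positions
lies in a Hamming ball. The same holds for all $n$, $w$, $D$ if $q\ge n+2$.
In the first range, we deduce that the anticodes obtained from maximum
intersecting families become maximum at $q\approx n/(D-w)$, and that diameter
perfect codes do not exist.
\end{abstract}

\section{Introduction}

An anticode is a set of bounded diameter in a metric space. This paper is about
the largest anticodes in the space $\J_q(n,w)$ of $q$-ary words of length $n$
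and weight $w$, with the Hamming metric.

The interest in anticodes comes from the code--anticode bound, which goes back
to Delsarte~\cite{Del}. If $\C\subseteq\J_q(n,w)$ has minimum distance larger
than $D$ and $\A\subseteq\J_q(n,w)$ has diameter at most $D$, then
\begin{equation}\label{eq:CAB}
|\C|\cdot|\A|\le|\J_q(n,w)|,
\end{equation}
see \cite{Etz} and \cite[Lemma~1]{SXK}. Codes attaining \eqref{eq:CAB} are
called \emph{diameter perfect}~\cite{AAK}. To know the strength of this bound,
or even the size that a diameter perfect code must have, one needs the maximum
size $M_q(n,w,D)$ of $\A$. Finding it is the \emph{diametric problem}. It has
been solved in the following cases.
\begin{itemize}
\item[K1] $q=2$. This is the complete intersection theorem of Ahlswede and
Khachatrian~\cite{AK97}.
\item[K2] $w=n$. This is their diametric theorem for Hamming
spaces~\cite{AK98}; see also \cite{Kle}, \cite{FT}.
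\item[K3] Parameters for which a diameter perfect code is known to
exist~\cite{Etz}.
\item[K4] $D\ge w$, with $q$ sufficiently large in terms of $n$. Shi, Xia, and
Krotov \cite[Proposition~1]{SXK} proved that it is best to take all words with
supports in a maximum $(2w-D)$-intersecting family.
\item[K5] $n$ sufficiently large in terms of $q$ and $w$. This is due to Wang,
Etzion, Krotov, and Shi~\cite{WEKS}, who also exhibited a hierarchy of
anticodes whose order by size changes with $q$.
\end{itemize}
The general problem was left open in~\cite{Etz}. A recent study of bounds for
constant-weight codes~\cite{ABCR} records it as unsolved for proportional
parameters, where $q\ge3$ is fixed and $w$ and $D$ grow linearly with $n$.

We solve the problem for proportional parameters. The solution is an exact
formula, valid for every $q\ge 3$ and all large $n$. The maximum anticodes that
we find, called cylinders, divide the positions into three zones: one
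prefers a fixed nonzero symbol, one is free, and one prefers zero. The theorem
is an analogue of K1 and K2, and of the recent complete intersection theorem
for large permutation groups~\cite{KKLS}. It does not cover the parameters
near the boundary, for which we state a conjecture.

The difficulty is that two words can agree in two ways, in a zero or in a
nonzero symbol, and the weight constraint prevents us from compressing one kind
of agreement into the other. We start from shifting \cite{EKR}, \cite{Fra} and
use exchanges modelled on the pushing--pulling method \cite{AK98},
\cite{AK99}. We apply the exchanges, however, to a \emph{pair} of sets
maximizing a quantity close to the harmonic mean of their sizes. For such a
pair, each kind of behavior at a position is either absent or shared by more
than half of the larger set, so only one kind occurs. This survives small
changes of the weights of words and thus gives a stability statement, from
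which we derive the exact bound.

Section~\ref{s:prel} collects notation and auxiliary facts.
In Section~\ref{s:anti}, we define cylinders, state the main result
(Theorem~\ref{th:main}), and solve the problem for $q\ge n+2$
(Theorem~\ref{th:large}). Section~\ref{s:proof} is the proof of
Theorem~\ref{th:main}; its two main steps are Propositions~\ref{p:pair}
and~\ref{p:orbit}. In Section~\ref{s:codes}, we locate the alphabet size at
which K4 begins to hold (Corollary~\ref{c:q}) and exclude diameter perfect
codes (Corollary~\ref{c:codes}). Open cases are discussed in
Section~\ref{s:concl}.

\section{Preliminaries}\label{s:prel}

Throughout, $q\ge3$, $\Z_q=\{0,\ldots,q-1\}$, $[n]=\{1,\ldots,n\}$,
$\J=\J_q(n,w)$, and $z=n-w$. The Hamming distance is denoted by $d$. We write
$x_+=\max(x,0)$, and $[\![P]\!]$ is $1$ or $0$ according to whether $P$ is true
or false. Logarithms are natural. The diameter of $\J$ is $\min(n,2w)$, so we
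assume $0\le D<\min(n,2w)$.

\begin{definition}[compatible pairs and anticodes]
A pair $(\F,\G)$ of subsets of $\J$ is \emph{compatible} if
$d(\vc x,\vc y)\le D$ for all $\vc x\in\F$, $\vc y\in\G$. A set $\F$ is an
\emph{anticode of diameter $D$} if $(\F,\F)$ is compatible.
\end{definition}

\begin{definition}[patterns]
The \emph{pattern} of a word is obtained by replacing each of the symbols
$2,\ldots,q-1$ by $*$. We order $0\prec *\prec 1$ and compare symbols of $\Z_q$
through their patterns. For two words or patterns, $d^*(\vc x,\vc y)$ is the
number of positions $i$ with $(x_i,y_i)\notin\{(0,0),(1,1)\}$. Thus $d\le d^*$,
and $d^*(\vc x,\vc x)$ can be positive.
\end{definition}

\begin{definition}[shifted sets]
A set $\F\subseteq\J$ is \emph{shifted} if, whenever $\vc x\in\F$, $i<j$, and
$x_i\prec x_j$, the word obtained by swapping $x_i$ and $x_j$ is in $\F$.
\end{definition}

We need two known facts and two elementary ones.

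\begin{lemma}[complete intersection theorem \cite{AK97}]\label{l:AK}
Let $1\le t\le w\le n$ and $n>2w-t$. The maximum size $\mathrm{AK}(n,w,t)$ of a
family of $w$-subsets of $[n]$ with pairwise intersections of size at least $t$
is attained by one of the families $\{S:\ |S\cap[t+2r]|\ge t+r\}$, where
$0\le r\le w-t$ and $t+2r\le n$.
\end{lemma}

\begin{lemma}[local limit theorem]\label{l:LLT}
For each $n$, let $S_n$ be a sum of at most $n$ independent random vectors in
$\{0,1\}^2$, with $\mathbb ES_n\in\Z^2$. Suppose that for each vector of a fixed
basis of the lattice $\Z^2$, there are $\Omega(n)$ summands that take two values
differing by this vector, each with probability $\Omega(1)$. Then
$\max_y\Pr(S_n=y)=O(1/n)$, and for fixed $y\in\Z^2$,
$$\Pr(S_n=\mathbb ES_n+y)\sim\Pr(S_n=\mathbb ES_n)=\Theta(1/n).$$
\end{lemma}
\begin{proof}
This is the usual Fourier inversion. The characteristic function $\varphi$ of
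$S_n-\mathbb ES_n$ satisfies $|\varphi(t)|\le\exp(-\Omega(n)|t|^2)$ on
$[-\pi,\pi]^2$. For fixed $t$, we have
$\varphi(t/\sqrt n)=\exp(-t^{\mathsf T}\Sigma_nt/2n)+o(1)$, where the covariance
matrix $\Sigma_n$ has eigenvalues $\Theta(n)$. Dominated convergence finishes
the proof.
\end{proof}

\begin{lemma}\label{l:gap}
Let $r>1$, and let $x,y\ge0$ be not both zero. If $(1+rx)(1-y)\le1$ and
$(1+ry)(1-x)\le1$, then $x,y\ge1-1/r$.
\end{lemma}
\begin{proof}
Both numbers are positive, $1/y\le1+1/(rx)$, and $1/x\le1+1/(ry)$. So
$m=\max(1/x,1/y)$ satisfies $m\le1+m/r$.
\end{proof}

Put $\KL(x\|p)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$.

\begin{lemma}\label{l:KL}
Let $0<p\le1/2$, $\gamma=p/(1-p)$, $m>0$, and $C(v)=m\KL(p+v/m\,\|\,p)$ for
$-pm\le v\le(1-p)m$.
\begin{itemize}
\item[\rm(i)] $C(v)$ strictly increases with $|v|$ on each side of $0$ and does
not increase with $m$. Moreover, $C(-\gamma v)\le C(v)$ for all $v$, and
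$C(v)\le C(-v)$ for $0\le v\le pm$.
\item[\rm(ii)] If $v=(1-2p)m+E$ with $E\ge0$, then $E\le\gamma v$ and
$$C(v)=C(-E)+\big((1-2p)m+2E\big)\log(1/\gamma).$$
\item[\rm(iii)] If, in addition, $\gamma\le1/2$, then
$C(v)\ge C(-\gamma v)+2E\log(1/\gamma)+m/25$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Monotonicity follows from strict convexity. The map $x\mapsto\gamma(1-x)$
comes from a binary channel and fixes $p$, so $C(-\gamma v)\le C(v)$ is the data
processing inequality. The last claim holds because the second derivative
$1/(x(1-x))$ is not larger at $p+y$ than at $p-y$ for $0\le y<p$.

(ii) The inequality $E\le\gamma v$ is equivalent to $v\le(1-p)m$. With
$x=p-E/m$, we have $p+v/m=1-x$, and
$\KL(1-x\|p)-\KL(x\|p)=(1-2x)\log(1/\gamma)$.

(iii) With the same $x$,
$$\frac{C(-\gamma v)-C(-E)}m=\int_{\gamma x}^x\log\frac{\gamma(1-y)}y\,dy
\le(1-\gamma)x\log\frac1x\le0.37(1-\gamma),$$
while $(1-2p)\log\frac1\gamma=\frac{1-\gamma}{1+\gamma}\log\frac1\gamma
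\ge0.46(1-\gamma)$. Now use (ii).
\end{proof}

\section{Anticodes}\label{s:anti}

\begin{definition}[centers and cylinders]
A \emph{center} is a word in $\{1,\circ,0\}^n$. Its \emph{zones} $X$, $V$, $Y$
are the sets of positions with $1$, $\circ$, $0$, respectively, and their sizes
are denoted by $a$, $b$, $c$. The center $1^a{\circ}^b0^c$ is called
\emph{sorted}. The number of \emph{errors} of a word $\vc x$ is
$$e(\vc x)=|\{i\in X:\ x_i\ne1\}|+|\{i\in Y:\ x_i\ne0\}|.$$
The \emph{cylinder} of radius $\rho$ is $\{\vc x\in\J:\ e(\vc x)\le\rho\}$, and
its \emph{width} is $2\rho+b$.
\end{definition}

Since $d^*(\vc x,\vc y)\le e(\vc x)+e(\vc y)+b$, a cylinder of width at most $D$
is an anticode of diameter $D$. The largest such cylinder has size
\begin{equation}\label{eq:K}
K_q(n,w,D)=\max_{\substack{a+b+c=n\\2\rho+b\le D}}\
\sum_{\substack{i+j\le\rho\\k+l-j=z-c}}
\binom ai\binom ik\binom bl\binom cj(q-2)^{i-k}(q-1)^{b-l+j}.
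\end{equation}
Here $i$ and $j$ count the errors in $X$ and $Y$, while $k$ and $l$ count the
zeros in $X$ and $V$.

\begin{theorem}\label{th:main}
For every $q\ge3$ and $\varepsilon>0$, there is $n_0$ such that
$$M_q(n,w,D)=K_q(n,w,D)$$
whenever $n\ge n_0$,
\begin{equation}\label{eq:range}
\varepsilon n\le w\le(1-\varepsilon)n,\quad\text{and}\quad
\varepsilon n\le D\le\min(n,2w)-\varepsilon n .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:large}
If $q\ge n+2$, then for all $w$ and $D<\min(n,2w)$,
$$M_q(n,w,D)=K_q(n,w,D)=
\begin{cases}
(q-1)^D,&D<w,\\
(q-1)^w\,\mathrm{AK}(n,w,2w-D),&D\ge w.
\end{cases}$$
\end{theorem}

\begin{remark}\label{r:known}
The anticodes $\A'_q(n,w,t)$ and $\A''_q(n,w,t)$ of \cite{SXK} are the cylinders
with $(a,b,\rho)=(0,t,w-t)$ and $(0,n-t,0)$. The hierarchy in \cite{WEKS}
consists of the cylinders with $\rho=w-a-b$. Balls have $b=0$. The words with
supports in a family from Lemma~\ref{l:AK} form the cylinder with
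$(a,b,\rho)=(0,t+2r,w-t-r)$, of width $2w-t$.
\end{remark}

Both proofs begin with compression. Part (i) of the next lemma is standard
\cite{EKR}, \cite{Kle}, \cite{AK98}. Part (ii) is a two-sided version of
Frankl's lattice path lemma for shifted families, see~\cite{Fra}.

\begin{lemma}\label{l:shift}
Every compatible pair can be replaced by a pair $(\F,\G)$ with the same sizes
(and with $\F=\G$ if the original sets were equal) such that
\begin{itemize}
\item[\rm(i)] $\F$ and $\G$ are shifted, and $d^*(\vc x,\vc y)\le D$ for all
$\vc x\in\F$, $\vc y\in\G$;
\item[\rm(ii)] any $\vc x\in\F$ and $\vc y\in\G$ have a \emph{witness}, that is,
a sorted center for which $e(\vc x)+e(\vc y)+b\le D$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Fix a position $i$ and a symbol $s\ge2$. In both sets, replace $x_i=s$ by
$1$ in every word for which the result is not already in that set. This
preserves compatibility. Indeed, a distance can grow only if $\vc x$ is changed
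and $\vc y$, with $y_i=s$, is not; then the new distance equals the distance
from the old $\vc x$ to the image of $\vc y$, which was already present. Repeat
until both sets are closed under all these replacements. Now, given $\vc x$ and
$\vc y$, replace $x_i$ by $1$ wherever $x_i=y_i\ge2$. This shows that
$d^*(\vc x,\vc y)\le D$.

Next, fix $i<j$ and let $\sigma$ swap these positions. In both sets, replace
$\vc x$ by $\sigma\vc x$ if $x_i\prec x_j$ and $\sigma\vc x$ is not in the set.
Suppose that $\vc x$ is moved and $\vc y$ is not. If $y_i\succeq y_j$, then
$d^*(\sigma\vc x,\vc y)\le d^*(\vc x,\vc y)$, because neither the number of
common ones nor the number of common zeros decreases. Otherwise $\sigma\vc y$
was present, and $d^*(\sigma\vc x,\vc y)=d^*(\vc x,\sigma\vc y)$. So the bound
on $d^*$ is preserved, and after finitely many steps both sets are shifted.

(ii) Let $A_i+1$ be the number of ones and $B_i+1$ the number of zeros among
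$x_i,y_i$. For a sorted center,
$$e(\vc x)+e(\vc y)+b=n-\sum_{i\le a}A_i-\sum_{i>n-c}B_i .$$
Let $A$ and $B$ be the separate maxima of these two sums, and take the least
$a$ and $c$ attaining them. Then $a+c\le n$. Otherwise, both $A_i$ and $B_i$
would have a positive sum over $n-c<i\le a$, although $A_i+B_i\le0$. It remains
to prove $n-A-B\le D$.

Suppose that $A_i=-1$ and $A_j=1$ for some $i<j$. We can assume $A_t=0$ for
$i<t<j$. Swap $x_i$ and $x_j$; the word stays in $\F$. The prefix sums of
$(A_t)$ that change increase to the sum ending at $i-1$, so $A$ is unchanged.
The only suffix sums of $(B_t)$ that can change start in $(i,j]$. They increase,
but do not exceed the sum starting at $j+1$, because every position in $(i,j]$
still contains a one. So $B$ is unchanged too, while $d^*(\vc x,\vc y)$
increases. A symmetric step applies if $B_i=1$ and $B_j=-1$ for some $i<j$.
When no step is possible, $A$ is the number of common ones and $B$ is the number
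of common zeros. Hence $n-A-B=d^*(\vc x,\vc y)\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
The stated values are attained by the cylinder with $(a,b,\rho)=(w-D,D,0)$ and
by the last cylinders in Remark~\ref{r:known}. For the upper bound, we use an
exchange of the type introduced in~\cite{AK97}.

Let $\F$ be a maximum anticode satisfying Lemma~\ref{l:shift}(i). By maximality,
membership in $\F$ depends only on the pattern and is preserved when $*$ is
changed to $1$. Let $\partial_i$ be the set of words in $\F$ that have $1$ in
position $i$ and leave $\F$ when it is changed to $*$. If all $\partial_i$ are
empty, then $\F$ consists of all words with certain supports. For two words
without ones, $d^*$ is the size of the union of the supports. So $D\ge w$, the
supports are $(2w-D)$-intersecting, and we are done.

Otherwise, take the largest $m$ with $\partial_m\ne\emptyset$, and suppose that
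$m\ne w-D$. The set $\partial_m$ is covered by at most $n$ subsets, defined by
the following conditions:
\begin{itemize}
\item $x_i\ne1$, one subset for each $i<m$;
\item $x_i=0\ne x_{i+1}$, one subset for each $i$ with $m<i<n$;
\item $x_1=\dots=x_m=1$ and the support is $[w]$.
\end{itemize}
Within each subset, $d^*\le D-1$. For the first two kinds, this holds because a
swap in one of the words (of positions $i,m$ or $i,i+1$) keeps it in $\F$ and
increases $d^*$. In the last subset, if it is nonempty, the maximum of $d^*$ is
$w-m\ne D$.

Take the largest of these subsets, let the $m$th symbol of its words run over
all nonzero values, and substitute the resulting set for $\partial_m$. We get an
anticode, because every word of $\F\setminus\partial_m$ with $1$ in position $m$
stays in $\F$ when this $1$ is changed to $*$. It is larger than $\F$ because
$q-1>n$, a contradiction.

So $m=w-D$. In any word of $\F$, the nonzero symbols after position $m$ can be
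changed to $*$. Applying $d^*\le D$ to the resulting words, we see that all
words of $\F$ start with $m$ ones and have the same support. Hence
$|\F|\le(q-1)^D$.
\end{proof}

\section{The upper bound for fixed $q$}\label{s:proof}

If Theorem~\ref{th:main} fails, then it fails along a sequence of parameters
with
\begin{equation}\label{eq:lim}
n\to\infty,\qquad w/n\to\alpha\in(0,1),\qquad
D/n\to\delta\in(0,\min(1,2\alpha)).
\end{equation}
We fix an arbitrary sequence satisfying \eqref{eq:lim} and write $K=K_q(n,w,D)$.
Asymptotic notation refers to this sequence or to its subsequences. An estimate
proved for every sequence of choices of some object holds uniformly over those
choices.

\subsection{Sizes of cylinders}

For $\lambda\ge1$ and $\zeta>0$, put
$$Z_1=1+\frac{q-2+\zeta}\lambda,\quad Z_\circ=\frac{q-1+\zeta}{\sqrt\lambda},
\quad Z_0=\zeta+\frac{q-1}\lambda,\quad Z=\max(Z_1,Z_\circ,Z_0).$$
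A center defines a product distribution on $\Z_q^n$: in each position, the
weight of a symbol is multiplied by $\zeta$ if it is zero and by $1/\lambda$ if
it is an error. A word with $e$ errors and $k$ zeros has probability
\begin{equation}\label{eq:prob}
\lambda^{-e-b/2}\zeta^k\big/\big(Z_1^aZ_\circ^bZ_0^c\big).
\end{equation}
Put $\omega_1=1$, $\omega_*=q-2$, $\omega_0=\zeta$, and, for $s\in\{0,1\}$,
$$r_1=q-2+\zeta,\quad r_0=\frac{q-1}\zeta,\quad p_s=\frac{r_s}{\lambda+r_s},
\quad p_\circ=\frac1{1+r_0},\quad\kappa=\frac\zeta{r_1}.$$
Thus $p_1$ and $p_0$ are the error probabilities in $X$ and $Y$, $p_\circ$ is
the probability of zero in $V$, and $\kappa$ is the probability that an error in
$X$ is a zero. The expected contributions of one position to $(e+b/2,k)$ are
$$m_1=(p_1,\kappa p_1),\qquad m_\circ=(1/2,p_\circ),\qquad m_0=(p_0,1-p_0).$$
Note that $\omega_s(1+r_s)=\omega_0+\omega_*+\omega_1$ and
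$\omega_s(\lambda+r_s)=\lambda Z_s$.

From now on, $(\lambda,\zeta)$ is a fixed point of minimum of
\begin{equation}\label{eq:psi}
\psi=\log Z+\tfrac\delta2\log\lambda-(1-\alpha)\log\zeta .
\end{equation}
The minimum exists because $Z\ge\max(1,\zeta)$. We put
$\Psi=Z^n\lambda^{D/2}\zeta^{-z}$.

\begin{lemma}\label{l:par}
We have $\lambda>1$. There is a unique probability vector
$(\pi_1,\pi_\circ,\pi_0)$ supported on $\{\tau:\ Z_\tau=Z\}$ such that
$\sum_\tau\pi_\tau m_\tau=(\delta/2,1-\alpha)$. Moreover,
\begin{itemize}
\item[\rm(i)] $\pi_1>0$ implies $\zeta\le1$ and $\lambda\ge r_1^2$; $\pi_0>0$
implies $\zeta\ge1$ and $\lambda\ge r_0^2$; $\pi_\circ>0$ implies
$\lambda\le r_0^2$;
\item[\rm(ii)] if $\pi_\tau>0$, then $p_\tau/(1-p_\tau)\le\lambda^{-1/2}$; if
$\pi_1>0$, then $1-2p_1\ge r_1\kappa p_1$;
\item[\rm(iii)] if $\pi_1=0$, then $\pi_\circ,\pi_0>0$; in all cases,
$r_0,r_1>1$.
\end{itemize}
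\end{lemma}
\begin{proof}
The function $\psi$ is convex in $(\log\lambda,\log\zeta)$. On the line
$\lambda=1$, all $Z_\tau$ are equal, $p_1\ge1/2$, and $\psi$ is least when
$p_0=\alpha$. At that point, its right derivative in $\log\lambda$ is
$\delta/2-\min(\alpha,1/2)<0$. So $\lambda>1$, and the vanishing of a
subgradient gives the vector $\pi$.

Claim (i) follows from
$$Z_1-Z_0=(1-\zeta)(1-1/\lambda),\qquad
Z_s-Z_\circ=\omega_s(\sqrt\lambda-1)(\sqrt\lambda-r_s)/\lambda .$$
The second coordinates of $m_1,m_\circ,m_0$ are distinct. If all $Z_\tau$ are
equal, then $\zeta=1$, $\lambda=(q-1)^2$, and $p_0=p_1=1/q\ne1/2$. So the points
$m_\tau$ with $Z_\tau=Z$ are affinely independent, and $\pi$ is unique.

Claim (ii) follows from (i); for its second part, use
$\lambda-r_1\ge r_1(r_1-1)\ge r_1\zeta$. Finally, $\pi_\circ=1$ would give
$\delta=1$, and $\pi_0=1$ would give $\delta=2\alpha$. So if $\pi_1=0$, then
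$\pi_\circ,\pi_0>0$ and $r_0=\sqrt\lambda>1$. If $\pi_1>0$, then $r_0\ge q-1$.
The inequality $r_1>1$ is clear.
\end{proof}

We call zone sizes \emph{regular} if $(a,b,c)=(\pi_1,\pi_\circ,\pi_0)n+o(n)$.

\begin{lemma}\label{l:size}
\begin{itemize}
\item[\rm(i)] For regular $a,b,c$, whose sum may be less than $n$, let $B(e,k)$
be the number of words of length $a+b+c$ with at most $e$ errors and exactly $k$
zeros. If $2e+b=D+o(n)$ and $k=z+o(n)$, then
$$B(e,k)=2^{o(n)}\Psi,\qquad\frac{B(e+1,k)}{B(e,k)}\to\lambda,\qquad
\frac{B(e,k-1)}{B(e,k)}\to\zeta .$$
\item[\rm(ii)] A cylinder of width $D'$ has at most $\lambda^{(D'-D)/2}\Psi$
words, and $K=2^{o(n)}\Psi$.
\item[\rm(iii)] Cylinders of width at most $D$ and size $2^{-o(n)}K$ have
regular zone sizes and width $D+o(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $S_n$ be the pair (number of errors, number of zeros) of a random word.
The nondegeneracy condition of Lemma~\ref{l:LLT} holds with the basis
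$(1,0),(0,1)$ if $\pi_1>0$, and with $(1,-1),(0,1)$ otherwise. In particular,
the covariance matrix divided by $n$ has an invertible limit. By the inverse
function theorem, there are parameters $(\lambda_n,\zeta_n)\to(\lambda,\zeta)$
for which $\mathbb ES_n=(e,k)$. By \eqref{eq:prob}, the number of words with
$e+t$ errors and $k+t'$ zeros is
$$N_n\lambda_n^t\zeta_n^{-t'}\Pr\big(S_n=(e+t,k+t')\big),$$
where $N_n=2^{o(n)}\Psi$ does not depend on $t,t'$. Sum over $t\le0$ or $t\le1$,
and use Lemma~\ref{l:LLT} and dominated convergence.

(ii) By \eqref{eq:prob}, every word of the cylinder has probability at least
$\lambda^{(D-D')/2}/\Psi$. The lower bound on $K$ follows from (i).

(iii) For some $e$ with $2e+b\le D$, there are $2^{-o(n)}\Psi$ words of weight
$w$ with exactly $e$ errors. Their number is
$$\Psi\cdot\lambda^{e+b/2-D/2}\cdot\frac{Z_1^aZ_\circ^bZ_0^c}{Z^n}\cdot
\Pr\big(S_n=(e,z)\big).$$
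The last three factors are at most $1$, so each is $2^{-o(n)}$. By Hoeffding's
inequality, $\mathbb ES_n=(e,z)+o(n)$. Hence every limit point of $(a,b,c)/n$
has the properties that define $\pi$.
\end{proof}

We will use the following consequence of (i). Take a cylinder with regular zone
sizes and width $D+o(n)$, and change one symbol $s\in\{0,1\}$ of its center,
keeping the radius. Up to a factor $1+o(1)$, the size is multiplied by
\begin{equation}\label{eq:free}
\frac{\lambda(1+r_s)}{\lambda+r_s}>1\quad\text{if $s\to\circ$},\qquad
\frac{Z_{1-s}}{Z_s}\quad\text{if $s\to1-s$}.
\end{equation}

\begin{definition}[localized pairs]
A pair $(\F,\G)$ is \emph{$\eta$-localized} if any $\vc x\in\F$ and $\vc y\in\G$
have a witness with $|a-\pi_1n|\le\eta n$ and $|c-\pi_0n|\le\eta n$.
\end{definition}

\begin{lemma}\label{l:loc}
For every fixed $\eta>0$, there is a set of at most $2^{-\Omega(n)}K$ words whose
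deletion makes every pair from Lemma~\ref{l:shift} $\eta$-localized.
\end{lemma}
\begin{proof}
Delete all cylinders of width at most $D$ whose centers are sorted and violate
one of the two inequalities. There are polynomially many of them, and
Lemma~\ref{l:size}(iii) bounds their sizes. If such a center is a witness for
$\vc x$ and $\vc y$, then one of these words has been deleted.
\end{proof}

\subsection{Localized pairs}

Since $(\lambda+1)(r_s+1)-2(\lambda+r_s)=(\lambda-1)(r_s-1)>0$, we can fix a
constant $\chi$ with
\begin{equation}\label{eq:chi}
2<\chi<\min\Big\{\lambda+\frac1\lambda,\
\frac{(\lambda+1)(r_0+1)}{\lambda+r_0},\
\frac{(\lambda+1)(r_1+1)}{\lambda+r_1}\Big\}.
\end{equation}
Put $\theta=K/\chi$.

\begin{proposition}\label{p:pair}
There is a constant $\eta>0$ such that the following holds for large $n$. For
every $\eta$-localized pair $(\F_0,\G_0)$ with $|\F_0|,|\G_0|\ge(1-\eta)K$,
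there is a cylinder $\K$ of width at most $D$ such that
\begin{multline}\label{eq:pair}
\big(|\K|+\eta|\K\cap\F_0|-\theta\big)\big(|\K|+\eta|\K\cap\G_0|-\theta\big)\\
\ge\big((1+\eta)|\F_0|-\theta\big)\big((1+\eta)|\G_0|-\theta\big),
\end{multline}
and all four factors are positive.
\end{proposition}
\begin{proof}
If no $\eta$ works, then there are counterexamples along a subsequence with
$\eta=\eta_n\to0$. So it is enough to prove the claim for large $n$ assuming
$\eta=o(1)$.

\emph{An extremal pair.}
Let $W$ be the set of positions at which the witnesses allowed by the
definition of a localized pair do not all agree. Then $|W|=o(n)$. The other
positions form zones $X,V,Y$ of regular sizes. Let $e(\vc x)$ count the errors
in these zones, let $\vc x_W$ be the pattern of $\vc x$ on $W$, and put
$D'=D-|V|$. Call a pair $(\F,\G)$ \emph{admissible} if
$$e(\vc x)+e(\vc y)+d^*(\vc x_W,\vc y_W)\le D'\qquad
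\text{for all }\vc x\in\F,\ \vc y\in\G .$$
The pair $(\F_0,\G_0)$ is admissible. Put $\mu(\F)=|\F|+\eta|\F\cap\F_0|$ and
$\nu(\G)=|\G|+\eta|\G\cap\G_0|$, and choose an admissible pair that maximizes
$$\Phi=(\mu(\F)-\theta)_+\,(\nu(\G)-\theta)_+ .$$
We will show that $\F=\G$ is a cylinder of width at most $D$, which gives
\eqref{eq:pair}.

We have $\Phi\ge((1-\eta)K-\theta)^2>\theta^2$. Hence
\begin{equation}\label{eq:harm}
K/\mu(\F)+K/\nu(\G)<\chi .
\end{equation}
By symmetry, we can assume $\mu(\F)\ge\nu(\G)$. Then $\mu(\F)\ge(1-\eta)K$, and
\begin{equation}\label{eq:two}
\limsup\frac{\mu(\F)}{\mu(\F)-\theta}\le\frac\chi{\chi-1}<2 .
\end{equation}

For patterns $\vc u,\vc v$ on $W$, define
$$h(\vc v)=\min_{\vc x\in\F}\big(D'-e(\vc x)-d^*(\vc x_W,\vc v)\big),\quad
f(\vc u)=\min_{\vc v}\big(D'-h(\vc v)-d^*(\vc u,\vc v)\big).$$
Then
\begin{equation}\label{eq:fh}
f(\vc u)+h(\vc v)+d^*(\vc u,\vc v)\le D'\qquad\text{for all }\vc u,\vc v .
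\end{equation}
Any two functions satisfying \eqref{eq:fh} define an admissible pair
$\{\vc x\in\J:\ e(\vc x)\le f(\vc x_W)\}$,
$\{\vc y\in\J:\ e(\vc y)\le h(\vc y_W)\}$. For our $f$ and $h$, these sets
contain $\F$ and $\G$, and so equal them by maximality.

Each of $f,h$ varies by at most $|W|$. As $|\F|,|\G|>\theta/2$,
Lemma~\ref{l:size}(ii) shows that their maxima are at least $D'/2-o(n)$. By
\eqref{eq:fh}, all their values are $D'/2+o(n)$. So Lemma~\ref{l:size}(i)
applies uniformly to all patterns.

The ratio $\nu(\G)/(\nu(\G)-\theta)$ is bounded. Otherwise, along a subsequence,
$\nu(\G)\sim\theta$, $\mu(\F)/\theta\to\infty$, and $\Phi=o(\theta\mu(\F))$,
whereas the functions $f-1$, $h+1$ give the value
$(1-1/\lambda+o(1))\theta\mu(\F)$.

\emph{Types.}
Fix $i\in W$ and write a pattern on $W$ as $(\vc u,x)$, where $x$ is its symbol
at $i$. By the definition of $f$, each of $f(\vc u,0)$ and $f(\vc u,1)$ equals
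$f(\vc u,*)$ or $f(\vc u,*)+1$. They cannot both be larger than $f(\vc u,*)$,
because a pattern attaining the minimum for $(\vc u,*)$ cannot have both $0$ and
$1$ at $i$. We say that $\vc u$ has \emph{type} $s\in\{0,1\}$ for $f$ if
$f(\vc u,s)>f(\vc u,*)$, and type $\circ$ if there is no such $s$. Types for $h$
are defined in the same way.

The types split $\F$ and $\G$ into parts $\F^\tau$ and $\G^\tau$. Put
$$P_\tau=\frac{\mu(\F^\tau)}{\mu(\F)-\theta},\qquad
Q_\tau=\frac{\nu(\G^\tau)}{\nu(\G)-\theta}.$$
By Lemma~\ref{l:size}(i), for bounded $t$ the weight of the set of words with
pattern $(\vc u,x)$ and at most $f(\vc u,*)+t$ errors is
\begin{equation}\label{eq:cell}
(1+o(1))\,\omega_x\lambda^t\,m(\vc u),
\end{equation}
where $m(\vc u)>0$ does not depend on $x$ and $t$. The same holds for $h$.

We claim that, for large $n$, only one type occurs at $i$, the same for $f$ and
$h$. Suppose not. Pass to a subsequence on which the set of occurring types is
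constant and all $P_\tau,Q_\tau$ have limits $\bar P_\tau,\bar Q_\tau$. By
\eqref{eq:two},
\begin{equation}\label{eq:sum}
\bar P_0+\bar P_1+\bar P_\circ<2 .
\end{equation}
We use three exchanges. Each can also be made with the roles of $f$ and $h$
reversed, and none can increase $\Phi$. The gains and losses below are computed
from \eqref{eq:cell} and are correct up to factors $1+o(1)$.

\emph{First exchange.}
Let a type $s\in\{0,1\}$ occur, and write $r=r_s$. Replace $f(\vc u,x)$ by
$\max(f(\vc u,x),f(\vc u,s))$, and replace $h(\vc v,s)$ by $h(\vc v,*)$. This
preserves \eqref{eq:fh}, since $d^*(s,y)=1$ for $y\ne s$ and $d^*(x,*)=1$ for
all $x$. Only the parts of type $s$ change. The part $\F^s$ gains the fraction
$\frac{r(\lambda-1)}{\lambda+r}$ of its weight, and $\G^s$ loses the fraction
$\frac{\lambda-1}{\lambda+r}$. Lemma~\ref{l:gap}, applied for each large $n$
with the ratio $r-o(1)$, gives
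$\frac{\lambda-1}{\lambda+r}P_s\ge1-\frac1r-o(1)$. That is,
\begin{equation}\label{eq:Ps}
\bar P_s\ge T_s:=\frac{(\lambda+r)(r-1)}{r(\lambda-1)}>0 .
\end{equation}
By \eqref{eq:sum}, the number
\begin{equation}\label{eq:2T}
2-T_s=\frac{(\lambda-r)(r+1)}{r(\lambda-1)}
\end{equation}
is positive, so $\lambda>r$.

\emph{Second exchange.}
At least one of the types $0,1$ occurs; call it $s$. If both occur, choose $s$
with $Z_s\ge Z_{1-s}$. Again let $r=r_s$. Replace $f$ and $h$ by
$$f(\vc u,*)+[\![x=s]\!]\qquad\text{and}\qquad
\max_{y'}h(\vc v,y')-1+[\![y=s]\!].$$
This preserves \eqref{eq:fh} because $d^*(*,y')=1$ and
\begin{equation}\label{eq:tri}
[\![x=s]\!]+[\![y=s]\!]+d^*(x,y)\le2 .
\end{equation}
The parts of type $s$ do not change. The part $\F^\circ$ gains the fraction
$\frac{\lambda-1}{r+1}$, and $\G^\circ$ loses the fraction
$\frac{r(\lambda-1)}{\lambda(r+1)}$. The weights of the parts of type $1-s$ are
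multiplied by $Z_s/Z_{1-s}$.

If the type $1-s$ does not occur, then $\circ$ does, and we apply
Lemma~\ref{l:gap} for each large $n$, with the ratio $\lambda/r-o(1)$. If $1-s$
occurs and $\bar P_\circ+\bar Q_\circ>0$, then we apply it to the limits, with
the ratio $\lambda/r$. In both cases,
$\frac{r(\lambda-1)}{\lambda(r+1)}\bar P_\circ\ge1-\frac r\lambda$. By
\eqref{eq:2T}, this says $\bar P_\circ\ge2-T_s$, which contradicts
\eqref{eq:sum} and \eqref{eq:Ps}.

\emph{Third exchange.}
In the remaining case, both types $0$ and $1$ occur, and
$\bar P_\circ=\bar Q_\circ=0$. Keep the same $s$. For $t\in\{0,1\}$, replace $f$
and $h$ by
$$f(\vc u,t)+[\![x=s]\!]\qquad\text{and}\qquad h(\vc v,1-t)-1+[\![y=s]\!].$$
This preserves \eqref{eq:fh}, by \eqref{eq:tri} and $d^*(t,1-t)=1$. The weights
of $\F^t$ and $\G^t$ are multiplied by at least $\lambda$ and $1/\lambda$,
respectively, and those of $\F^{1-t}$ and $\G^{1-t}$ by at least $1$. In the
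limit,
$$\big(1+(\lambda-1)\bar P_t\big)\big(1-(1-1/\lambda)\bar Q_t\big)\le1,$$
and the same holds with $P$ and $Q$ interchanged. As $\bar P_t>0$ by
\eqref{eq:Ps}, Lemma~\ref{l:gap} with the ratio $\lambda$ gives $\bar P_t\ge1$.
This holds for both $t$, contradicting \eqref{eq:sum}. The claim is proved.

\emph{Equality of the radii.}
Each $i\in W$ now has a single type $\tau_i$. So each of $f$ and $h$ is a
constant plus the number of positions $i$ at which the pattern equals
$\tau_i\in\{0,1\}$. Thus $\F$ and $\G$ are cylinders with a common center, whose
zone sizes are regular. By \eqref{eq:fh}, their radii satisfy
$\rho_1+\rho_2+b\le D$.

Put $\rho=\lfloor(\rho_1+\rho_2)/2\rfloor$, and let $N\le K$ be the size of the
cylinder of radius $\rho$ with this center. Since $|\F|,|\G|>\theta/2$,
Lemma~\ref{l:size}(i) shows that $|\rho_1-\rho_2|$ is bounded. If
$|\rho_1-\rho_2|=2m>0$, then the left side of \eqref{eq:harm} is at least
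$\lambda^m+\lambda^{-m}-o(1)$. If $|\rho_1-\rho_2|=2m+1$, then $2\rho+b<D$, and
we can change a symbol $s$ of the center to $\circ$. By \eqref{eq:free},
$K/N\ge\lambda(1+r_s)/(\lambda+r_s)-o(1)$. So the left side of \eqref{eq:harm}
is at least
$$\frac{\lambda(1+r_s)}{\lambda+r_s}\big(\lambda^m+\lambda^{-m-1}\big)-o(1)
\ge\frac{(\lambda+1)(r_s+1)}{\lambda+r_s}-o(1).$$
Both cases contradict \eqref{eq:chi}. Hence $\rho_1=\rho_2$.
\end{proof}

\subsection{Words outside a cylinder}\label{s:orbit}

Proposition~\ref{p:pair} does not control the words deleted in
Lemma~\ref{l:loc}. To deal with them, we fix a cylinder $\K$ with regular zone
sizes and $2\rho+b=D$.

Let $\Gamma$ be the group generated by the permutations of positions within the
zones and by the permutations of the nonzero symbols in a single position, where
in $X$ the symbol $1$ must be fixed. It preserves $\J$ and $\K$. Its orbits on
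$\J$ are described by the quadruples $(i,k,l,j)$ from \eqref{eq:K}, where
$$0\le k\le i\le a,\quad 0\le l\le b,\quad 0\le j\le c,\quad k+l-j=z-c .$$
Let $d'$ be the sum of $d^*$ on $X$ and $d$ on $V\cup Y$. It is
$\Gamma$-invariant, and $d\le d'\le d^*$. Two words \emph{conflict} if $d'>D$,
and two orbits conflict if they contain conflicting words. Arranging the symbols
of two words in opposite orders in each zone, and using different nonzero
symbols in $V\cup Y$, we find that the maximum of $d'$ between $O=(i,k,l,j)$ and
$O'=(i',k',l',j')$ is
\begin{gather}
b+(i+j)+(i'+j')-E(O,O'),\qquad\text{where}\label{eq:max}\\
E(O,O')=(i+i'-a)_++(k+k'-a)_++(l+l'-b)_++(j+j'-c)_+ .\notag
\end{gather}

\begin{proposition}\label{p:orbit}
Let $O$ be an orbit outside $\K$ with $|O|\le2^{-\Omega(n)}K$. Then, along a
subsequence, $O$ conflicts with an orbit $O'\subseteq\K$ such that
$|O'|\ge2^{\Omega(n)}|O|$.
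\end{proposition}
\begin{proof}
We pass to a subsequence on which all quantities below, divided by $n$,
converge, and the same case always occurs. We write $x\approx y$, $x\lesssim y$,
and $x\ll y$ for $x=y+o(n)$, $x\le y+o(n)$, and $x\le y-\Omega(n)$. Let
$O=(i,k,l,j)$ and $\Delta=i+j-\rho\ge1$.

\emph{The case $\pi_1=0$.}
By Lemma~\ref{l:par}, $p_0=p_\circ=p<1/2$. Put $t=n-D\approx(1-2p)c$ and
$t'=(1-2p)b$; both are $\Omega(n)$. We have $j\approx pc+\Delta$ and
$l\approx pb+\Delta$. Take $O'=(0,0,l',j')$, where $j'=\rho-u$,
$l'=z-c+j'\approx pb-u$, and $u\ge0$ is the least integer for which
$a+l+l'-b<t$. Then $u\approx(\Delta-t-t')_+$ and $u<\Delta$. Since
$\Delta\lesssim(1-p)\min(b,c)$, we have $u\ll p\min(b,c)$, so $O'$ exists.

The minimum of $n-d'$ between $O$ and $O'$ is
$$(a-i)+(l+l'-b)_++(c-j-j')_+ .$$
It is less than $t$. Indeed, if the last term vanishes, this follows from
$a=o(n)$ and the choice of $u$. If only the middle term vanishes, the sum is
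$t-\Delta+u$. If neither vanishes, it is $n-2w+o(n)\ll t$. So the orbits
conflict.

If $u\approx0$, then $|O'|=2^{o(n)}\Psi$ by \eqref{eq:prob}, and we are done.
Otherwise, $c-j\ll j'\ll c/2$ and $b-l\ll l'\ll b/2$. As an orbit has size
$2^{o(n)}\binom bl\binom cj(q-1)^w$, the orbit $O'$ is exponentially larger
than $O$.

\emph{The case $\pi_1>0$: notation.}
Choose an orbit $O^*=(i^*,k^*,l^*,j^*)$ with
$$i^*+j^*=\rho,\quad i^*\approx p_1a,\quad k^*\approx\kappa p_1a,\quad
l^*\approx p_\circ b,\quad j^*\approx p_0c,$$
where $l^*=0$ if $\pi_\circ=0$, and $j^*=0$ if $\pi_0=0$. (Choose $l^*$ and
$j^*$ first; they determine $i^*$ and $k^*$.) Put $I=i-i^*$, $L=l-l^*$,
$J=j-j^*$. Then $\Delta=I+J$ and $k-k^*=J-L$.

Let $C_X$, $C_V$, $C_Y$, and $\Lambda_m$ be the function of Lemma~\ref{l:KL}
with the size and probability $(a,p_1)$, $(b,p_\circ)$, $(c,p_0)$, and
$(m,\kappa)$, respectively. For a size $o(n)$, the function is taken to be zero.
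By uniform continuity, changes of $o(n)$ in the arguments are immaterial. Put
$\beta=\log\lambda$. From \eqref{eq:prob} and Stirling's formula,
\begin{equation}\label{eq:ent}
\log|O|\approx\log\Psi+\beta(I+J)-C_X(I)-C_V(L)-C_Y(J)-\Lambda_i(k-\kappa i).
\end{equation}
This formula holds for every orbit.

Denote the four terms of $E(O,O^*)$, in order, by $E_X,E_0,E_V,E_Y$. Then
$$E_X\le i^*,\quad E_0\le\min(E_X,k,k^*),\quad E_V\le l^*,\quad E_Y\le j^* .$$
Put $S=E(O,O^*)-\Delta+1$. By \eqref{eq:max}, an orbit $O'$ with $i'+j'=\rho$
conflicts with $O$ if $E(O,O')<\Delta$, that is, if $E(O,O')\le E(O,O^*)-S$. If
$S\le0$, we take $O'=O^*$. So assume $S\ge1$, which means
\begin{equation}\label{eq:Delta}
\Delta\le E_X+E_0+E_V+E_Y .
\end{equation}

We record some consequences of Lemma~\ref{l:par}. First, $\kappa\le1/2$. Second,
the numbers $p_\tau/(1-p_\tau)$ with $\tau\in\{\circ,0\}$ and $\pi_\tau>0$ have a
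common value $\gamma\le1/(q-1)\le1/2$ (put $\gamma=1/2$ if there is no such
$\tau$). If $\pi_0>0$, then $\kappa=1/(q-1)\ge\gamma$. Third,
$a-2i^*\gtrsim r_1k^*\gg k^*$, so
\begin{equation}\label{eq:EX}
E_X+E_0\le I-1\quad\text{if }I\ge1;\qquad\text{also,}\quad E_Y\le J_+ .
\end{equation}
Fourth, $\beta\le2\log((1-p_\tau)/p_\tau)$ whenever $\pi_\tau>0$. So
Lemma~\ref{l:KL}(ii) gives
\begin{equation}\label{eq:EC}
E_V\lesssim\gamma L_+,\quad E_Y\lesssim\gamma J_+,\quad
\beta E_X\lesssim C_X(I),\quad\beta E_Y\lesssim C_Y(J).
\end{equation}

\emph{Subcase 1: $I\le0$.}
Here $E_X=E_0=0$ and $J=\Delta+|I|$. Take a positive sequence $h_n=o(n)$, to be
specified below, and put
\begin{gather*}
u=\min\big(j^*,\lceil\gamma|I|+h_n\rceil\big),\qquad
v=\min\big(l^*,\lceil\gamma(L-\Delta)_++h_n\rceil\big),\\
O'=(i^*+u,\ k^*+v-u,\ l^*-v,\ j^*-u).
\end{gather*}
Since $\gamma J\lesssim j^*$ and $\gamma L\lesssim l^*$, we have
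$u\approx\gamma|I|$ and $v\approx\gamma(L-\Delta)_+$. Put $N=k-\kappa i$ and
$N'=k'-\kappa i'$. Then
$$N\approx(1+\kappa)|I|-(L-\Delta),\qquad
N'\approx-\gamma\big((1+\kappa)|I|-(L-\Delta)_+\big).$$
So, up to $o(n)$, the number $N'$ lies between $0$ and $-\gamma N$. If $N'\gg0$,
then $N'\lesssim\gamma\kappa i\ll(1-\kappa)i'$. If $N'\ll0$, then
$J\ge|I|\gg0$, so $\pi_0>0$, $\gamma\le\kappa$, and
$|N'|\lesssim\gamma(1-\kappa)i\ll\kappa i'$. Hence $0\le k'\le i'$. Also
$i+i'\lesssim2i^*\ll a$. So $O'$ exists, and
$$E(O,O')=(E_V-v)_++(E_Y-u)_+ .$$
By \eqref{eq:EC}, each of these two terms is zero or at most
$\gamma\Delta-h_n+o(n)$, where the error term does not depend on $h_n$. We choose
$h_n$ to exceed it. Then both terms are less than $\Delta/2$, and the orbits
conflict.

By Lemma~\ref{l:KL}(i), $\Lambda_{i'}(N')\lesssim\Lambda_i(N)$ and
$C_X(u)\lesssim C_X(I)$. By Lemma~\ref{l:KL}(i),(iii),
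$$C_V(-v)+\beta E_V\lesssim C_V(L),\qquad C_Y(-u)+\beta E_Y\lesssim C_Y(J).$$
One of these two holds with $\ll$, because $E_V+E_Y\ge1$. Now \eqref{eq:ent} and
\eqref{eq:Delta} give $\log|O|\ll\log|O'|$.

\emph{Subcase 2: $I\ge1$ and $E_V\ge1$.}
Here $L\gg0$. We claim that
$$S\le E_V\qquad\text{and}\qquad S\lesssim(L-J)/2=(k^*-k)/2 .$$
If $J\ge0$, then $S\le E_V-(J-E_Y)$ by \eqref{eq:EX}, and the claim follows from
\eqref{eq:EX}, \eqref{eq:EC}, and $\gamma\le1/2$. If $J<0$, then $E_Y=0$,
$k<k^*$, $E_0=0$, and $|J|\le k^*$. It follows that $\Delta>E_X$: this is clear
if $E_X=0$, and otherwise $\Delta\ge E_X+(a-2i^*)-k^*$. So
$S\le E_V\lesssim L/2$, and the claim holds again.

By the claim, the orbit $O'=(i^*,k^*+S,l^*-S,j^*)$ exists, $E_0=0$, and
$k+k'\lesssim2k^*\ll a$. So $E(O,O')=E(O,O^*)-S$, and the orbits conflict. The
function $m\KL(k/m\,\|\,\kappa)$ increases with $m$ for $m\ge k/\kappa$.
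Together with Lemma~\ref{l:KL}(i), this gives
$$\Lambda_{i^*}(S)\lesssim\Lambda_{i^*}(k-k^*)\lesssim\Lambda_i(k-\kappa i).$$
By Lemma~\ref{l:KL}(ii), $C_V(-S)+\beta E_V\ll C_V(L)$. Now \eqref{eq:ent},
\eqref{eq:Delta}, and \eqref{eq:EC} give $\log|O|\ll\log|O'|$.

\emph{Subcase 3: $I\ge1$ and $E_V=0$.}
By \eqref{eq:Delta} and \eqref{eq:EX}, we have $J<0$. So $E_Y=0$ and $E_X\ge1$.
The definition of $S$ gives
$$|J|=S-1+(a-2i^*)-E_0\gg S .$$
Hence $\pi_0>0$, $r_1=q-1\ge2$, and $a-2i^*\gtrsim2k^*$. Since $E_0\le k$, we
also get $-L=|J|+k-k^*\gtrsim S+k^*$, so $\pi_\circ>0$. Put $u=\min(S,E_X)$,
$v=\lceil uk^*/i^*\rceil\le k^*$, and
$$O'=(i^*-u,\ k^*-v,\ l^*+u+v,\ j^*+u).$$
Then $0\le k'\le i'$, $u\ll|J|$, and $u+v\lesssim|L|$. So $j+j'\ll c$ and
$l+l'\ll b$, and $O'$ exists. If $u=S$, then $E(O,O')\le E(O,O^*)-S$. If
$u=E_X$, then $k+k'\le i+i'=a$ and $E(O,O')=0$. In both cases, the orbits
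conflict.

We have $k'\approx\kappa i'$. By Lemma~\ref{l:KL}(i), $C_V(u+v)\lesssim C_V(L)$
and $C_Y(u)\ll C_Y(J)$. By Lemma~\ref{l:KL}(ii) and
$2E_0\le2k^*\lesssim(1-2p_1)a$,
$$C_X(-u)+\beta(E_X+E_0)\lesssim C_X(I).$$
Once more, \eqref{eq:ent} and \eqref{eq:Delta} give $\log|O|\ll\log|O'|$.
\end{proof}

\subsection{The exact bound}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that along the sequence \eqref{eq:lim} there are anticodes $\F$ of
diameter $D$ with $|\F|>K$. We can assume that $(\F,\F)$ satisfies
Lemma~\ref{l:shift}. Take $\eta$ from Proposition~\ref{p:pair}. Let
$\xi=2^{-\Theta(n)}$ be such that Lemma~\ref{l:loc} deletes at most $\xi K$
words, and let $\F_0$ be what remains of $\F$.

Proposition~\ref{p:pair} with $\G_0=\F_0$ gives a cylinder $\K$ with
$|\K|+\eta|\K\cap\F_0|\ge(1+\eta)|\F_0|$, that is,
$$\eta|\F_0\setminus\K|\le|\K|-|\F_0|\le\xi K .$$
So $|\K|\ge(1-\xi)K$, and the set $\R=\F\setminus\K$ satisfies
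$1\le|\R|=O(\xi K)$. By Lemma~\ref{l:size}(iii) and \eqref{eq:free}, $\K$ has
regular zone sizes and width exactly $D$. Thus Section~\ref{s:orbit} applies.

Let $\mathcal N$ be the set of words in $\K$ that conflict with some word of
$\R$. It is disjoint from $\F$, because $d'\le d^*$. Since $|\F|>|\K|$,
\begin{equation}\label{eq:NR}
|\mathcal N|<|\R| .
\end{equation}

Call an orbit \emph{small} if it has fewer than $\xi^{1/4}K$ words. We claim that
only $o(|\R|)$ words of $\R$ lie in small orbits. Otherwise, along a
subsequence, some small orbit $O$ contains $\Omega(|\R|/n^4)$ of them. Take $O'$
from Proposition~\ref{p:orbit}. The conflicts between $O$ and $O'$ form a
biregular bipartite graph with at least one edge. Therefore
$$|\mathcal N|\ge|\R\cap O|\cdot|O'|/|O|\ge2^{\Omega(n)}|\R|,$$
contrary to \eqref{eq:NR}.

So the set $\R'$ of words of $\R$ outside small orbits has size $(1-o(1))|\R|$.
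We now repeat the replacement of $\mathcal N$ by $\R'$ many times. Put
$U=\xi^{1/2}K$ and $m=\lceil U/|\R'|\rceil$, so that $m|\R'|\sim U$. Choose
$g_1,\ldots,g_m\in\Gamma$ independently and uniformly. A word in an orbit $O$
that is not small lies in $g_1\R'$ with probability $p=|\R'\cap O|/|O|$, and
$mp=O(\xi^{1/4})$. So it lies in $\bigcup_tg_t\R'$ with probability
$(1-o(1))mp$. Summing over the words, we see that for some choice of the $g_t$
this union has at least $(1-o(1))U$ elements.

The pair
$$\Big(\K\cup\bigcup_tg_t\R',\quad\K\setminus\bigcup_tg_t\mathcal N\Big)$$
is compatible, because $d\le d'$. By \eqref{eq:NR} and $\xi K=o(U)$, its sets
have at least $K+U-o(U)$ and $K-U-o(U)$ words. Using Lemmas~\ref{l:shift}
and~\ref{l:loc} and passing to subsets, we obtain an $\eta$-localized pair with
sizes $K+U+o(U)$ and $K-U+o(U)$.

Apply Proposition~\ref{p:pair} to this pair, and put $H=(1+\eta)K-\theta$. A
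cylinder of width at most $D$ has at most $K$ words. So the left side of
\eqref{eq:pair} is at most $H(H-\eta U+o(U))$, while the right side is
$$\big(H+(1+\eta)U+o(U)\big)\big(H-(1+\eta)U+o(U)\big)=H^2+o(HU).$$
This is a contradiction.
\end{proof}

\begin{remark}\label{r:rate}
By Theorem~\ref{th:main} and Lemma~\ref{l:size}(ii), under \eqref{eq:lim} the
limit of $\frac1n\log M_q(n,w,D)$ is the minimum of \eqref{eq:psi}. The vector
$\pi$ gives the proportions of the zones of a largest cylinder.
\end{remark}

\begin{example}
Let $q=3$, $w\sim11n/18$, and $D\sim7n/9$. The conditions for a minimum of $\psi$
hold with $\lambda=4$, $\zeta=1$, and $\pi=(\frac13,\frac13,\frac13)$. So a
maximum anticode is a cylinder with three zones of size about $n/3$ and radius
about $2n/9$, and it has $3^n2^{-2n/9+o(n)}$ words. By Lemma~\ref{l:size}(iii),
all anticodes of this diameter listed in Remark~\ref{r:known} are exponentially
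smaller.
\end{example}

\section{Codes and the threshold for $q$}\label{s:codes}

By K4, maximum intersecting families give maximum anticodes when $q$ is large
enough, and by Theorem~\ref{th:large}, $q\ge n+2$ always suffices. For
proportional parameters, the true threshold is the constant $n/(D-w)$.

\begin{corollary}\label{c:q}
Fix $q\ge3$ and $\varepsilon>0$. Let $n$ be large, let \eqref{eq:range} hold,
and let $D\ge w$.
\begin{itemize}
\item[\rm(i)] If $D-w\ge(1/q+\varepsilon)n$, then
$M_q(n,w,D)=(q-1)^w\mathrm{AK}(n,w,2w-D)$.
\item[\rm(ii)] If $D-w\le(1/q-\varepsilon)n$, then $M_q(n,w,D)$ exceeds this
number by a factor $2^{\Omega(n)}$.
\end{itemize}
\end{corollary}
\begin{proof}
It is enough to consider a sequence \eqref{eq:lim}. By Lemma~\ref{l:par},
$$\delta-\alpha=\pi_0p_0+\pi_\circ p_\circ-\pi_1(1-2p_1-\kappa p_1).$$
If $\pi_1>0$, then the expression in parentheses is positive, and
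$p_\tau\le1/q$ for each $\tau\in\{0,\circ\}$ with $\pi_\tau>0$. So
$\delta-\alpha<1/q$. If $\pi_1=0$, then
$\delta-\alpha=p_0=p_\circ=\zeta/(q-1+\zeta)$, where $\zeta\ge1$.

In (i), therefore, $\zeta>1$ and $Z_0>Z_1$. By \eqref{eq:free}, a largest
cylinder has $a=0$. Then it consists of all words with supports in a
$(2w-D)$-intersecting family, and Theorem~\ref{th:main} gives the claim. In
(ii), we have $\pi_1>0$. The claim follows from Lemma~\ref{l:AK},
Remark~\ref{r:known}, and Lemma~\ref{l:size}(iii).
\end{proof}

The next corollary combines Theorem~\ref{th:main} with the argument of the
Elias--Bassalygo bound~\cite{Bas}.

\begin{corollary}\label{c:codes}
Fix $q\ge3$ and $\varepsilon>0$. If $n$ is large and \eqref{eq:range} holds,
then every code $\C\subseteq\J$ with minimum distance larger than $D$ satisfies
$$|\C|\cdot M_q(n,w,D)\le2^{-\Omega(n)}|\J|.$$
In particular, there are no $D$-diameter perfect codes in $\J$.
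\end{corollary}
\begin{proof}
Along a sequence \eqref{eq:lim}, a largest cylinder has radius $\rho=\Omega(n)$.
Increase the radius by $\lfloor\sigma n\rfloor$, where $\sigma>0$ is a small
constant. By Lemma~\ref{l:size}(i), if $\sigma$ is small enough, each unit step
multiplies the size by at least $\sqrt\lambda$. So the new cylinder $\K'$ has
$2^{\Omega(n)}K$ words.

The sets of error positions of two codewords in $\K'$ have a union larger than
$2\rho$. So each has at least $\rho-\sigma n$ elements, and they share at most
$2\sigma n$. For small $\sigma$, inclusion--exclusion shows that $[n]$ cannot
contain $\lceil4n/\rho\rceil$ such sets. The same bound holds for the image of
$\C$ under any permutation of the positions and of the nonzero symbols in each
position. Averaging over this transitive group gives
$|\C|\cdot|\K'|=O(|\J|)$, and $M_q(n,w,D)=K$ by Theorem~\ref{th:main}.
\end{proof}

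\section{Conclusion}\label{s:concl}

We have determined the maximum size of a non-binary constant-weight anticode for
fixed $q$ and proportional $w$ and $D$, and for all parameters when $q\ge n+2$.
The proof of Theorem~\ref{th:main} uses compactness and gives no explicit $n_0$.
It also does not describe all maximum anticodes.

The cases not covered by Theorem~\ref{th:main} are those in which $n$ is small,
$q$ grows with $n$, or one of $w$, $n-w$, $D$, $\min(n,2w)-D$ is $o(n)$. In the
last two situations, the parameters $\lambda$ and $\zeta$ can degenerate, and
Lemma~\ref{l:size} no longer applies. In K1, K2, K4, and K5, the maximum is
still attained by a cylinder, which suggests the following.

\begin{conjecture}\label{conj}
The equality $M_q(n,w,D)=K_q(n,w,D)$ holds for all $q\ge3$, $n$, $w$, and $D$.
\end{conjecture}

By Corollary~\ref{c:codes}, long diameter perfect codes over a fixed alphabet
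can occur only near the boundary of the parameter region.
Conjecture~\ref{conj} would determine the size of every such code, by
\eqref{eq:CAB} and \eqref{eq:K}.

\end{document}
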